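# Non-Abelian Black Strings in Anti-de Sitter Space at Arbitrary Temperature and Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the existence problem for static, electrically charged $SU(2)$ black strings of four-dimensional Einstein–Yang–Mills theory with $\Lambda=-3\alpha^2$, with full backreaction and no small parameter. A regular, asymptotically anti-de Sitter string is proved to exist for every coupling $\gamma=4\pi G\alpha^2$, temperature $T>0$, chemical potential $\mu$ and boundary value $\mathcal P$ of the vortex field. Source-free hair ($\mathcal P=0$) with exactly $n$ nodes exists at every temperature below the $n$th zero-mode temperature of the Lemos–Zanchin string. The highest of these temperatures is positive for $\gamma\le5/12$, and all are positive for $\gamma<1/3$. For $\gamma\ge4/3$ there is no source-free hair of any amplitude. As $T\to0$ at fixed $\mu\ne0$ and $\mathcal P$, the nodeless strings have entropy of order $T^2$ and converge, along subsequences, to a domain wall between two AdS$_4$ regions. The proofs rest on a comparison between an arbitrary string and the neutral Lemos string.

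## I. INTRODUCTION

Gravitating Yang–Mills fields have usually been found numerically first and proved to exist later. This was so for the solitons of Bartnik and McKinnon [1] and the colored black holes of Bizoń [2], whose existence was established by global shooting arguments [3,4]. A negative cosmological constant allows many more solutions [5], including electrically charged ones and ones with flat horizons. The basic cylindrical examples are the black string of Lemos [6] and its Abelian charged version, due to Lemos and Zanchin [7].

Alencar, Costa Filho, Jardim and Muniz [8] recently dressed these strings with an electric version of the $SU(2)$ vortex of Gal'tsov, Davydov and Volkov [9]. They integrated one branch numerically, at $\gamma=4\pi$, and derived a local bound on the horizon electric field. They left open whether the horizon value of the vortex is fixed by the electric field, whether the hair bifurcates globally from the Abelian string, and whether the family ends on an extremal horizon.

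With the azimuthal circle unwrapped, the same ansatz describes the holographic $p$-wave superconductor of Gubser and Pufu [10]. Its backreacted source-free solutions have been computed in higher dimensions [11,12] and in four [13]; see also [14]. Basu, He, Mukherjee and Shieh [15] found a zero-temperature domain wall numerically and asked whether it is a limit of black holes.

The existence theorems we know for charged hairy AdS black holes are perturbative. Dyonic Einstein–Yang–Mills (EYM) black holes, in a more symmetric ansatz, have been constructed near embedded solutions or for large $|\Lambda|$ [16,17]. Chruściel, Delay and Klinger [18] treat small boundary data by the implicit function theorem. For a charged scalar, Zheng [19] gave the first rigorous holographic superconductors, by local bifurcation from Reissner–Nordström–AdS.

Here we remove all smallness assumptions for the black string. Theorem 1 shows that every set of boundary data with $T>0$ is realized. Theorem 2 constructs source-free hair throughout the range below each critical temperature, and Theorem 3 excludes such hair at strong gravitational coupling. Theorem 4 describes the zero-temperature limit. The main new tool is the set of inequalities in Sec. VI A, which hold whatever the size of the gauge field.

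Sections II and III present the model and its equations. Sections IV and V treat the horizon and infinity. The solutions are constructed in Sec. VI, source-free hair is analyzed in Sec. VII, and thermodynamics in Sec. VIII. Section IX lists what remains open.

## II. EINSTEIN–YANG–MILLS MODEL

We use the action of Ref. [8],

$$
S=\int d^4x\sqrt{-g}\left[\frac{\mathcal R+6\alpha^2}{16\pi G}-\frac14F^a_{\mu\nu}F^{a\mu\nu}\right],\tag{1}
$$

with $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]$ and $[\tau_a,\tau_b]=\epsilon_{abc}\tau_c$. The fields are

$$
ds^2=\alpha^{-2}\left(-a^2dt^2+dr^2+b^2d\varphi^2+c^2dz^2\right),\qquad A=\tau_2R\,dt+\tau_3P\,d\varphi,\tag{2}
$$

where all functions depend on the distance $r$ from the horizon. Only the combination $\gamma=4\pi G\alpha^2$ enters the field equations. Where $b'>0$, the variables of Ref. [8] are $\rho=b/\alpha$, $N=b'^2$, $\sigma=a/(\alpha b')$ and $K=c/\alpha$.

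The quantities

$$
X=(h_a,h_b,h_c,u,v,E,B)=\left(\frac{a'}a,\frac{b'}b,\frac{c'}c,\frac Ra,\frac Pb,\frac{R'}a,\frac{P'}b\right)\tag{3}
$$

are invariant under constant rescalings of $t,\varphi,z$. Up to sign and a factor $\alpha^2$, the orthonormal field strengths are $E$, $B$ and the commutator term $uv$. We also write

$$
V=abc,\quad \epsilon=1/V,\quad \Sigma=h_b+h_c,\quad \theta=h_a+\Sigma,\quad \Gamma=h_a+h_c-h_b .
$$

## III. REDUCED EINSTEIN–YANG–MILLS EQUATIONS

The Einstein equations (Appendix A) give

$$
\begin{aligned}
h_a'+\theta h_a&=3+\gamma(E^2+B^2+u^2v^2),\\
h_b'+\theta h_b&=3-\gamma(E^2+B^2-u^2v^2),\\
h_c'+\theta h_c&=3-\gamma(E^2-B^2+u^2v^2),
\end{aligned}\tag{4}
$$

whose left sides equal $(Vh_i)'/V$. The Yang–Mills equations are

$$
u'=E-h_au,\quad E'=-\Sigma E+v^2u,\quad v'=B-h_bv,\quad B'=-(h_a+h_c)B-u^2v.\tag{5}
$$

This autonomous system is subject to the constraint

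$$
\Pi\equiv h_ah_b+h_ah_c+h_bh_c=3+\gamma(B^2+u^2v^2-E^2).\tag{6}
$$

Summing Eqs. (4) and using (6) gives $\theta'=6-\theta^2+\Pi$, that is,

$$
\theta'=6-\tfrac23\theta^2-\tfrac13\left(h_a-\tfrac12\Sigma\right)^2-\tfrac14(h_b-h_c)^2 .\tag{7}
$$

The gauge field has dropped out because its stress tensor is traceless. The last two of Eqs. (4), with (6), give the Raychaudhuri equation

$$
(\Sigma/a)'=-\left[h_b^2+h_c^2+2\gamma(B^2+u^2v^2)\right]/a .\tag{8}
$$

Finally, the fluxes $Q=bcE$ and $J=acB$ obey

$$
Q'=bc\,v^2u,\quad J'=-ac\,u^2v,\quad (RQ)'=V(E^2+u^2v^2),\quad (PJ)'=V(B^2-u^2v^2).\tag{9}
$$

## IV. HORIZON EXPANSION AND BOUNDARY DATA

At a regular non-degenerate horizon $r=0$, the variables $Y=(E,v)$ and $Z=(\theta-1/r,h_b,h_c,u,B)$ are bounded. In terms of them, Eqs. (4) and (5) read

$$
Y'=\mathcal F(Y,Z),\qquad Z_j'+k_jZ_j/r=\mathcal G_j(Y,Z),\qquad k=(2,1,1,1,1),
$$

with polynomial $\mathcal F$ and $\mathcal G$. We treat this singular system as in Ref. [4]. Its bounded solutions are those of

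$$
Y(r)=Y_0+r\int_0^1\mathcal F\big|_{\lambda r}\,d\lambda,\qquad Z_j(r)=r\int_0^1\lambda^{k_j}\mathcal G_j\big|_{\lambda r}\,d\lambda .
$$

For small $|r|$ this is a contraction, on continuous and on holomorphic functions, locally uniformly in $Y_0$. Each $Y_0=(E_0,v_0)\in\mathbb R^2$ therefore determines exactly one solution, analytic in $r$ and $Y_0$.

The symmetry $(r,Y,Z)\to(-r,Y,-Z)$ makes $Y$ even and $Z$ odd. Hence $a$ is odd and $b,c,R,P$ are even, so the horizon is smooth. We scale $t,\varphi,z$ so that

$$
a=r+O(r^3),\quad b,c=1+\tfrac14(3-\gamma E_0^2)r^2+O(r^4),\quad R=\tfrac12E_0r^2+O(r^4),\quad P=v_0+O(r^4),\tag{10}
$$

leaving the period of $\varphi$ arbitrary. The constraint then holds automatically (Appendix A).

In the notation of Ref. [8], $E_0=R_1/(\alpha^2s_0)$ and $v_0=P_0/(\alpha\rho_h)$. Thus horizon regularity does not select $P_0$, in agreement with the formal expansions of Refs. [13,14]. The symmetries $R\to-R$ and $P\to-P$ let us assume $E_0,v_0\ge0$.

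At the horizon $Vh_a\to1$ and $Vh_b,Vh_c\to0$. Comparing differences of Eqs. (4) with (9) gives two first integrals,

$$
\Delta\equiv h_a-h_c=\epsilon+2\gamma uE,\qquad h_b-h_c=-2\gamma vB .\tag{11}
$$

These are scaling charges of the kind used in Ref. [20].

## V. ASYMPTOTIC AdS STRUCTURE

Anti-de Sitter space is the equilibrium $X_\infty=(1,1,1,0,0,0,0)$. We call a solution of Sec. IV a *black string* if it exists for all $r>0$ and tends to $X_\infty$. Let $\mathcal U$ be the set of the corresponding data $(E_0,v_0)$.

The linearization of (4) and (5) at $X_\infty$ has eigenvalues $-6,-3,-3,-2,-2,-1,-1$. Hence $\mathcal U$ is open, and $X-X_\infty=O(e^{-3r/4})$ locally uniformly on $\mathcal U$. It follows that $ae^{-r},be^{-r},ce^{-r}$ have positive limits $a_\infty,b_\infty,c_\infty$.

By (9), $Q'$ and $J'$ are $O(e^{-r/4})$, so $R'=aQ/bc$ and $P'=bJ/ac$ are $O(e^{-r})$. Thus $R$ and $P$ have limits $R_\infty$ and $P_\infty$, and the field strengths are $O(e^{-2r})$. All these limits are continuous on $\mathcal U$.

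For the boundary metric $\lambda^2(-a_\infty^2dt^2+b_\infty^2d\varphi^2+c_\infty^2dz^2)$, the temperature, chemical potential, vortex source and entropy per unit boundary area are

$$
T=\frac1{2\pi\lambda a_\infty},\quad \mu=\frac{R_\infty}{\lambda a_\infty},\quad \mathcal P=\frac{P_\infty}{\lambda b_\infty},\quad s=\frac{\pi}{\gamma\lambda^2b_\infty c_\infty}.\tag{12}
$$

The scale $\lambda$ and the period of $\varphi$ can be chosen to give any temperature and any boundary circumference. The boundary-value problem therefore consists of the two equations

$$
R_\infty=\frac{\mu}{2\pi T},\qquad \frac{a_\infty}{b_\infty}P_\infty=\frac{\mathcal P}{2\pi T}.\tag{13}
$$

To count nodes, write $P=v_0\psi$, where $\psi$ is the regular solution of

$$
(\omega\psi')'=-\omega u^2\psi,\qquad \psi(0)=1,\qquad \omega=ac/b,\qquad \omega'/\omega=\Gamma.\tag{14}
$$

This also defines $\psi$ when $v_0=0$. The polar angle $\vartheta$ of the vector $(\psi,-\omega\psi')$ satisfies

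$$
\vartheta'=\omega^{-1}\sin^2\vartheta+\omega u^2\cos^2\vartheta,\qquad\vartheta(0)=0 .\tag{15}
$$

Both coefficients are $O(e^{-r})$, locally uniformly on $\mathcal U$. So the vector has a nonzero limit, and $\Theta=\vartheta(\infty)$ is continuous on $\mathcal U$.

The zeros of $\psi$ correspond to the integers $j\ge0$ with $(j+\frac12)\pi<\Theta$. In particular, $\Theta=(n+\frac12)\pi$ means that $\psi$ has exactly $n$ zeros and vanishes at infinity.

## VI. GLOBAL CONSTRUCTION OF THE SOLUTIONS

### A. Comparison with the Lemos string

Consider any black string. Since $\Sigma/a\to0$ at infinity, Eq. (8) gives $\Sigma>0$ for all $r>0$, and

$$
3-\gamma E_0^2=\int_0^\infty\left[h_b^2+h_c^2+2\gamma(B^2+u^2v^2)\right]\frac{dr}a>0 .\tag{16}
$$

The inequality is the horizon bound of Ref. [8]. It cannot be approached at fixed $v_0\ne0$, because the near-horizon contribution of $u^2v^2$ would stay bounded away from zero.

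Integrating Eqs. (4) from the horizon gives $Vh_a\ge1$ and

$$
V\left(h_a-\tfrac12\Sigma\right)=1+\gamma\int_0^rV(2E^2+B^2+u^2v^2)\ge1 .
$$

Thus $\theta>0$, and (7) implies $\theta'\le6-\frac23\theta^2-\frac13\epsilon^2$. We use this in the manner of Bishop's volume comparison and Wald's cosmic no-hair argument [21].

Set $\Omega=\sqrt{9+\epsilon^2}$ and $w=\theta^2-\Omega^2$. Since $\epsilon'=-\theta\epsilon$,

$$
w'=2\theta(\theta'+\epsilon^2)\le-\tfrac43\theta w .
$$

So $V^{4/3}w$ is nonincreasing. It vanishes at the horizon, where $w$ is bounded by (10). Therefore

$$
\theta\le\Omega,\qquad V\le\tfrac13\sinh3r,\qquad \frac9V\int_0^rV\ge\Omega-\epsilon .\tag{17}
$$

The second inequality integrates $V'\le\sqrt{1+9V^2}$. The third integrates $(V\Omega)'=9V\theta/\Omega\le9V$.

By (4), $(Vh_a)'\ge3V$, while $[V(h_a+h_b)]'$ and $[V(h_a+h_c)]'$ are at least $6V$. Integrating and using (17), we obtain

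$$
\begin{gathered}
h_a\ge\tfrac13(\Omega+2\epsilon)>1,\qquad h_a+h_b,\ h_a+h_c\ge\tfrac13(2\Omega+\epsilon)>2,\\
h_b,\ h_c\le\tfrac13(\Omega-\epsilon)<1 .
\end{gathered}\tag{18}
$$

The last line follows by subtracting the two sums from $\theta\le\Omega$. Since $\Sigma>0$, we also have $h_b,h_c>-1$.

The Lemos string saturates the non-strict inequalities in (17) and (18). Inserting $\epsilon\ge3/\sinh3r$ in (18) and integrating gives

$$
b,c\le b_L\equiv\cosh^{2/3}\tfrac{3r}2,\qquad a\ge a_L\equiv\tfrac23\,b_L\tanh\tfrac{3r}2 .\tag{19}
$$

Moreover, $h_a>1>h_c$ and $1>h_b>2-h_a$ imply

$$
|h_i-1|<\Delta\quad(i=a,b,c),\qquad\text{and (18) gives}\quad\Gamma>1 .\tag{20}
$$

By (11), the departure of the metric from AdS is thus controlled by $\epsilon$ and the electric sector alone.

If $E_0=0$, the solution is the Lemos string with $R=0$ and constant $P$. If $E_0>0$, Eq. (9) shows that $R$ and $Q$ are positive and nondecreasing for $r>0$. We claim that

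$$
\gamma u^2\le\tfrac23,\qquad a(r)E(r)\le8R(r+1).\tag{21}
$$

For the first bound, note that $-h_c<\min(1,h_a-2)\le h_a/3$. Then (11) gives $\gamma(R^2)'=a^2(\Delta-\epsilon)\le\frac23(a^2)'$. For the second, integrate $R'=aQ/bc$ over $[r,r+1]$. On this interval $aQ$ does not decrease, and $bc$ grows by a factor less than $e^2<8$.

### B. Compactness at bounded $\mu/T$

Suppose $R_\infty\le M$, and let $C$ denote constants that depend only on $M$ and $\gamma$. Since $bc\ge1$, Eqs. (19) and (21) give

$$
\epsilon\le1/a_L,\qquad u\le M/a_L,\qquad E\le8M/a_L .
$$

Hence $u\le Ce^{-r}$ for all $r$, and $|h_i-1|<\Delta\le Ce^{-r}$ for $r\ge1$. In particular $b\ge e^r/C$.

Because $\Gamma>1$, Eq. (14) yields

$$
|\psi'(r)|\le\int_0^re^{-(r-\tilde r)}u^2|\psi|\,d\tilde r,\qquad |\psi(r)-1|\le\int_0^ru^2|\psi|\,d\tilde r .\tag{22}
$$

Gronwall's inequality gives $|\psi|\le C$ and $|\psi'|\le Ce^{-r}$. Therefore $|X-X_\infty|\le C(1+v_0)e^{-r}$ for $r\ge1$. The same estimates, with $h_a\le\Omega$, bound $X$ on each interval $[r_0,1]$ with $r_0>0$.

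Now take a convergent sequence of data in $\mathcal U$ with $R_\infty\le M$. By continuous dependence, the solution with the limiting data obeys these bounds wherever it exists. It is therefore global and tends to $X_\infty$. Thus *the set $\{(E_0,v_0)\in\mathcal U:|R_\infty|\le M\}$ is closed in $\mathbb R^2$.*

### C. Large vortex amplitude

Keep $R_\infty\le M$. Equations (4) give

$$
[V(h_a+h_b)]'=V(6+2\gamma u^2v^2).\tag{23}
$$

Fix $\ell>1$ and integrate over $[0,\ell]$. The boundary term is bounded independently of the data, by (17) and (18). Using $v=v_0\psi/b$, $b\le b_L$ and $V\ge a_L$, we get $\int_{1/\ell}^{\ell}u^2\psi^2\le C_\ell/v_0^2$. The Cauchy–Schwarz inequality and the bounds of Sec. VI B then give

$$
\int_0^\infty u^2|\psi|\le C/\ell+Ce^{-2\ell}+C_\ell/v_0 .
$$

Choose first $\ell$ and then $v_0$ large. By (22), $|\psi-1|\le\frac12$ everywhere. Since $a_\infty/b_\infty\ge\frac23$ by (19), there is a $v_*(M,\gamma)$ such that

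$$
v_0\ge v_*\quad\Longrightarrow\quad\Theta<\frac\pi2\quad\text{and}\quad\frac{a_\infty}{b_\infty}P_\infty\ge\frac{v_0}3 .\tag{24}
$$

### D. Arbitrary boundary data

We use the following form of the Leray–Schauder continuation principle [22]. If a continuous function on a closed rectangle is negative on the left side and positive on the right side, its zero set has a connected component that meets both the bottom and the top.

Fix $M=\mu/2\pi T>0$ and $L\ge v_*$. On the rectangle $0\le E_0\le\sqrt{3/\gamma}$, $0\le v_0\le L$, define $\hat R=\min(R_\infty,2M)$ on $\mathcal U$ and $\hat R=2M$ elsewhere. This function is continuous, because Sec. VI B shows that $R_\infty\to\infty$ at the boundary of $\mathcal U$. It vanishes on the left side, and it equals $2M$ on the right side by (16).

Hence there is a connected set $\mathcal C_M\subset\mathcal U$, joining $v_0=0$ to $v_0=L$, on which $R_\infty=M$.

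On $\mathcal C_M$, let $H=a_\infty P_\infty/b_\infty$ where $\Theta\le\pi/2$, and $H=0$ elsewhere. It is continuous because $P_\infty=0$ when $\Theta=\pi/2$. It vanishes at $v_0=0$, and it is at least $L/3$ at $v_0=L$ by (24). Since $L$ is arbitrary, every positive value is attained, at a point where $\psi$ has no zero.

This solves (13) for $\mu,\mathcal P>0$. The point of $\mathcal C_M$ with $v_0=0$ covers $\mathcal P=0$, and the Lemos string with constant $P$ covers $\mu=0$. Together with (16), (24) and Sec. VI B, we have proved the following.

**Theorem 1.** *For every $\gamma>0$, $T>0$ and $\mu,\mathcal P\in\mathbb R$, there is a black string with these boundary data. If $\mathcal P\ne0$, it can be chosen so that $P$ has no zero. The horizon data of all strings with given boundary data form a compact set.*

For $\mu\mathcal P\neq0$, the commutator field of the nodeless solution is nonzero throughout the exterior. Also, $P>0$ implies $B<0$ by (9), so $h_b>h_c$ by (11), and hence $h_b>0$. These strings are therefore covered by the coordinates of Ref. [8].

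## VII. ABELIAN LIMIT AND SOURCE-FREE HAIR

### A. Critical temperatures

For $v_0=0$ and $0<\gamma E_0^2<3$, the solution is the Lemos–Zanchin string. With $x=1/b\in(0,1]$, it has

$$
h_b^2=f(x)=1-x^3-\gamma E_0^2x^3(1-x),\qquad u^2=\frac{E_0^2x^2(1-x)^2}{f},\qquad \frac T\mu=\frac{3-\gamma E_0^2}{4\pi E_0}.\tag{25}
$$

There is exactly one such string for each $T/\mu>0$. Equation (14) becomes

$$
(f\psi_x)_x+\frac{E_0^2(1-x)^2}{f}\,\psi=0 .\tag{26}
$$

Lowering $T/\mu$ raises $E_0$, which decreases $f$ and increases the second coefficient. Sturm's comparison theorem applies, since its boundary term at $x=1$ vanishes with $f$. So the number of zeros of $\psi$ in $(0,1)$ cannot decrease as $T/\mu$ is lowered.

At fixed $\mu$, let $T_n$ be the supremum of the temperatures at which $\psi$ has more than $n$ zeros, with $T_n=0$ if there are none. It is finite because $\Theta\to0$ as $E_0\to0$. If $T_n>0$, continuity gives $\Theta=(n+\frac12)\pi$ at $T=T_n$. Thus $T_n$ is the usual critical temperature, at which a normalizable zero mode with $n$ nodes appears.

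As $T\to0$, we have $E_0^2\to3/\gamma$ and $f\to(1-x)^2(1+2x+3x^2)$. The exponents of the limiting equation at $x=1$ are

$$
-\tfrac12\pm\tfrac12\sqrt{1-1/(3\gamma)} .
$$

They are complex for $\gamma<1/3$, which is the AdS$_2$ criterion of Ref. [15]. Solutions of the limiting equation then have infinitely many zeros. The coefficients converge on compact subsets of $[0,1)$, so by Sturm separation the number of zeros of $\psi$ diverges as $T\to0$. Hence every $T_n$ is positive.

The nodeless mode survives beyond this range. Consider

$$
I[\phi]=\int_0^1\left[f\phi_x^2-\frac{E_0^2(1-x)^2}f\phi^2\right]dx .\tag{27}
$$

If (26) has a positive solution $\psi$, then $I[\phi]=\int f\psi^2[(\phi/\psi)_x]^2\ge0$ whenever $f\phi^2\psi_x/\psi$ vanishes at both ends. For $T>0$ this applies to $\phi=x$ if the regular solution has no zero in $(0,1)$. However, as $T\to0$,

$$
I[x]\to\frac35-\frac3\gamma\int_0^1\frac{x^2\,dx}{1+2x+3x^2}<\frac35-\frac1{4\gamma}.
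$$

Here the Cauchy–Schwarz inequality shows that the integral exceeds $(\int x)^2/\int(1+2x+3x^2)=1/12$. Therefore $T_0>0$ for $\gamma\le5/12$.

### B. Nonlinear hair below the critical temperatures

Let $0<T<T_n$, and return to the connected set $\mathcal C_M$. Its only point with $v_0=0$ is the string (25), at which $\Theta>(n+\frac12)\pi$. At $v_0=L$ we have $\Theta<\pi/2$ by (24). Hence $\Theta=(n+\frac12)\pi$ at some point of $\mathcal C_M$ with $v_0>0$. This proves the next result.

**Theorem 2.** *Let $\mu\ne0$ and $n\ge0$. For every $0<T<T_n$ there is a black string with $\mathcal P=0$ and $P\not\equiv0$ whose vortex profile has exactly $n$ zeros. One has $T_0>0$ if $\gamma\le5/12$, and $T_n>0$ for all $n$ if $\gamma<1/3$.*

### C. Absence of source-free hair at strong coupling

Appendix B shows that every black string satisfies

$$
3\gamma u^2<2\Gamma-1 .\tag{28}
$$

As long as $\psi>0$, the function $y=-\psi'/\psi$ is nonnegative and obeys

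$$
y'=u^2-\Gamma y+y^2,\qquad y(0)=0 .\tag{29}
$$

If $\gamma\ge4/3$, then at $y=\frac12$ we have $4y'=4u^2-2\Gamma+1<0$ by (28). So $y$ never reaches $\frac12$, and $\psi\ge e^{-r/2}$ everywhere. Since $\psi-\psi(\infty)=O(e^{-r})$, it follows that $\psi(\infty)>0$.

**Theorem 3.** *If $\gamma\ge4/3$, every black string with $P\not\equiv0$ is nodeless and has $\mathcal P\ne0$.*

This includes the coupling $\gamma=4\pi$ of Ref. [8]. There the hair is always sustained by a boundary source, and no source-free branch leaves the Abelian family.

## VIII. THERMODYNAMICS

### A. Two inequalities

Equations (12) and (19) give, for every black string,

$$
s=\frac{4\pi^3}{\gamma}\frac{a_\infty^2}{b_\infty c_\infty}\,T^2\ge\frac{16\pi^3}{9\gamma}\,T^2 .\tag{30}
$$

Next, Eqs. (4) and (6) give $h_b'=h_ah_c-h_b^2-2\gamma B^2$. For a charged nodeless string with $P\not\equiv0$, this implies

$$
(\ln\sigma)'=\frac{h_a(h_b-h_c)+2\gamma B^2}{h_b}>0 .
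$$

At fixed $(\rho_h,R_1)$ and $s_0=1$, the ratio of the non-Abelian and Abelian temperatures is $1/\sigma_\infty$ [8]. The lowering of the temperature seen numerically in Ref. [8] therefore holds for all such strings.

### B. The zero-temperature limit

The Lemos–Zanchin string keeps the entropy density $\pi\mu^2/3$ at $T=0$. We now show that nodeless hair removes it.

Fix $\mu>0$ and $\mathcal P\ge0$, and assume $T_0>0$ if $\mathcal P=0$. Take any sequence of strings with these data, $P>0$ and $T\to0$. Constants $C$ are now uniform along the sequence. Define $r_1$ by $a(r_1)=R_\infty$, and put $\xi=r-r_1$ and $v_1=v(r_1)$. Since $R_\infty\to\infty$ and $a\le V\le\frac13\sinh3r$, we have $r_1\to\infty$.

For $r\ge1$, the functions $h_i$ and $u$ are bounded, by Sec. VI A. So is $y$, since (29) would blow up at finite $r$ if $y$ exceeded $\sup_{r\ge1}\Gamma$. Equations (5), (21) and (23) then give, for $r\ge1$,

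$$
-C\le(\ln v)'=-y-h_b<0,\qquad E(r)\le Cu(r+1),\qquad\int_r^{r+1}u^2v^2\le C .\tag{31}
$$

*The outer region.* For $\xi\ge0$ we have $a\ge R_\infty e^\xi$, so $u$, $E$ and $\Delta$ are at most $Ce^{-\xi}$. By (20), each of $a,b,c$ equals $e^\xi$ times its value at $r_1$, up to a factor between $1/C$ and $C$. Since $\mathcal P/\mu=\lim v/u$,

$$
\frac1C\,\frac{\mathcal P}\mu\le v_1\frac{P_\infty}{P(r_1)}\le C\,\frac{\mathcal P}\mu .\tag{32}
$$

Suppose $v_1\to\infty$ along a subsequence. Then (31) and $u\le e^{-\xi}$ give $\int_{r_1}^\infty u^2\to0$. Also $y(r_1)\to0$, because $2\gamma yv^2=h_b-h_c<2$. Integrating (14) from $r_1$, as in (22), gives

$$
1-\frac{P_\infty}{P(r_1)}\le y(r_1)+\int_{r_1}^\infty u^2\to0,
$$

which contradicts (32). Thus $v_1\le C$.

It follows that $v\le Ce^{-\xi}$ for $\xi\ge0$, and (9) gives $E,|B|\le Ce^{-2\xi}$. So $e^\xi u$ and $e^\xi v$ have derivatives bounded by $Ce^{-\xi}$, and the limit of $e^\xi u$ is at least $1/C$.

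By (31), $(X,y)$ is bounded on compact $\xi$-intervals. The Arzelà–Ascoli theorem gives a subsequence converging to a solution $(\bar X,\bar y)$ of (4)–(6) and (29) on the whole line. By the uniform bounds above, this solution tends to $X_\infty$, has $\bar u\not\equiv0$, and satisfies $\lim\bar v/\bar u=\mathcal P/\mu$.

*The hair survives.* We claim that $v_1\ge1/C$. For $\mathcal P>0$ this follows from (32). For $\mathcal P=0$, suppose $v_1\to0$ along a subsequence. The limit then has $\bar v=\bar B=0$ and $\bar h_b=\bar h_c$. After a rescaling, Eqs. (8), (9) and (6) integrate to

$$
b'=a,\qquad a^2=b^2-m/b+\gamma Q^2/b^2,\qquad R=\bar\mu-Q/b,
$$

with constant $m$, $Q$ and $\bar\mu$. Let $b\to b_0$ as $\xi\to-\infty$.

If $b_0=0$, then $0<a^2\le b^2$ forces $m=Q=0$. But $\bar u=\bar\mu/b$ cannot be both bounded and nonzero. Hence $b_0>0$. It lies at infinite distance, so it is a double zero of $a^2$, and $R$ vanishes there because $\bar u$ is bounded. The limit is therefore the extremal Lemos–Zanchin string.

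On this background $\exp(-\int\bar y)$ is a positive solution of (26). So the extremal form $I$ is nonnegative on Lipschitz functions of compact support in $(0,1)$.

On the other hand, at any $0<T<T_0$ the regular solution of (26) has a zero $x_*\in(0,1)$. Let $\phi$ equal that solution on $[x_*,1]$ and vanish elsewhere. Then $I[\phi]=0$ at that temperature. Since $I[\phi]$ decreases strictly with $E_0$, it is negative at extremality. Cutting $\phi$ off within a distance $\delta$ of $x=1$ changes the extremal form by $O(\delta)$, because $f$ has a double zero there. This contradiction proves the claim.

*The inner region.* Let $1\le r\le r_1$. Equations (11) and (31), with $\epsilon\le1/a_L$, give the first inequality below. Integrating (29) gives the second:

$$
\int_r^{r_1}\Delta\le C+C\int_r^{r_1}u^2,\qquad \int_r^{r_1}u^2\le C+C\int_r^{r_1}y .\tag{33}
$$

Since $h_b>1-\Delta$, we get $\int_r^{r_1}(h_b+Cy)\ge r_1-r-C$. Both $h_b$ and $y$ are positive, so

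$$
\ln\frac{v(r)}{v_1}=\int_r^{r_1}(h_b+y)\ge\frac{r_1-r}C-C .
$$

Thus $v$ grows exponentially inward. Summing the last bound in (31) over unit intervals gives $\int_1^{r_1}u^2\le C/v_1^2\le C$. With (33) and the outer bounds,

$$
\int_1^\infty(u^2+\Delta)\,dr\le C .\tag{34}
$$

By (20), $[\ln(a^2/bc)]'\le4\Delta$, and $a^2/bc\le V^2\le C$ at $r=1$. So (30) and (34) bound $s/T^2$. Because the sequence was arbitrary, the bound is uniform for small $T$.

The limit solution inherits (34) on the whole line, and $\bar u'$ is bounded. Hence $\bar u\to0$ as $\xi\to-\infty$. Then $\bar E\to0$ by (31), $\bar h_i\to1$ by (20), and the other field strengths tend to zero by (6). Since $\bar\Delta$ is integrable, $a,b,c$ approach constant multiples of $e^\xi$. We have proved the following.

**Theorem 4.** *Fix $\gamma>0$, $\mu\ne0$ and $\mathcal P$, with $T_0>0$ if $\mathcal P=0$. There is a constant $C$ such that, for all sufficiently small $T$, every nodeless string with these data and $P\not\equiv0$ satisfies*

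$$
\frac{16\pi^3}{9\gamma}\,T^2\le s\le C\,T^2 .
$$

*Every sequence of such strings with $T\to0$ has a subsequence that converges locally, after a radial shift, to a non-Abelian solution with the same $\mu$ and $\mathcal P$. The metric of this solution approaches that of AdS$_4$, with radius $1/\alpha$, at both ends of the radial line.*

The limit is a domain wall of the type found numerically in Ref. [15]. At fixed $\mu$ and $\mathcal P$, the nodeless strings therefore do not end on a degenerate horizon of finite area.

## IX. FINAL REMARKS

The numerical branch of Ref. [8] has been replaced by an existence theorem for all couplings and all boundary data with $T>0$. The horizon value of the vortex is a free parameter. Source-free hair exists at every temperature below its linear onset, and nodeless hair drives the entropy to zero as $T\to0$. All of this follows from Eq. (7), which uses the tracelessness of the stress tensor and is special to four dimensions.

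Several questions remain open. We have not proved uniqueness or stability, and we have not compared free energies. For $5/12<\gamma<4/3$, Theorem 2 applies whenever $T_0>0$, but we have not located the exact coupling at which source-free hair disappears. All our statements concern the exterior region and the ansatz (2).

## APPENDIX A: REDUCED FIELD EQUATIONS

In the metric $\alpha^2ds^2$, the Ricci components along $t,\varphi,z$ are $\mathcal R^i{}_i=-(h_i'+\theta h_i)$, and $G^r{}_r=\Pi$. The stress tensor is diagonal, because the three field strengths point in orthogonal internal directions. Its components are

$$
\begin{aligned}
2T^t{}_t&=-E^2-B^2-u^2v^2, & 2T^r{}_r&=-E^2+B^2+u^2v^2,\\
2T^\varphi{}_\varphi&=E^2+B^2-u^2v^2, & 2T^z{}_z&=E^2-B^2+u^2v^2 .
\end{aligned}
$$

It is traceless, so the Einstein equations read $\mathcal R^\mu{}_\nu=-3\delta^\mu_\nu+2\gamma T^\mu{}_\nu$. This gives (4) and (6). The Yang–Mills equations are the first two of Eqs. (9), which are equivalent to (5).

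Equations (4) and (5) imply

$$
\begin{aligned}
\Pi'&=2\theta(3-\Pi)+2\gamma\left(-h_aE^2+h_bB^2+h_cu^2v^2\right),\\
(B^2+u^2v^2-E^2)'&=2\Sigma E^2-2(h_a+h_c)B^2-2(h_a+h_b)u^2v^2 .
\end{aligned}
$$

The difference $D$ of the two sides of (6) therefore obeys $D'=-2\theta D$, so $V^2D$ is constant. For the solutions of Sec. IV, $D$ is bounded at the horizon, where $V=0$. Hence $D\equiv0$.

## APPENDIX B: PROOF OF INEQUALITY (28)

Put

$$
p=h_a+h_c-2,\quad q=1-h_b,\quad g=p+q=\Gamma-1,\quad d=\Delta/2,\quad U=\gamma u^2 .
$$

By (17) and (18), we have $q>0$, $p>\epsilon/3$ and $p-q=\theta-3\le\epsilon^2/6$. Equations (4) and (6) give

$$
g'=6-\Pi-\theta\Gamma+4\gamma B^2\ge d^2+q^2+pq-6p-\tfrac54p^2,
$$

while (5) and (11) give

$$
U'=2d-\epsilon-2\left(1+\tfrac12p+d\right)U .
$$

We must show that $W=1+2g-3U$ is positive. It is positive near the horizon, where $g\to\infty$.

Suppose $W$ has a first zero. There $3U=1+2g$, so (21) gives $g\le\frac12$. Hence $p\le\frac12$, $\epsilon\le\frac32$ and $q\ge p-\epsilon/4$. Substituting $3U=1+2g$ and completing the square in $d$, we find

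$$
\begin{aligned}
\tfrac12W'&\ge(d-1+g)^2+4q-\tfrac32p-\tfrac54p^2+\tfrac32\epsilon\\
&\ge4\left(p-\tfrac14\epsilon\right)-\tfrac{17}8p+\tfrac32\epsilon=\tfrac{15}8p+\tfrac12\epsilon>0 .
\end{aligned}
$$

This is impossible at a first zero, which proves (28).
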